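# Sharp flux-only stability for the inverse potential problem for the semi-discrete wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a potential in the finite-difference wave equation on a cube from one flux measurement. We strengthen the Lipschitz and logarithmic boundary stability theorems of Baudouin, Ervedoza and Osses. Our Lipschitz estimate needs no interior penalization and holds up to the exact frequency threshold. Our logarithmic estimate has the optimal exponent and needs less prior knowledge of the potential. When a whole face is observed, it has no mesh-dependent term. A smooth counterexample to uniqueness in the continuous problem shows that our geometric hypothesis is essentially necessary in the square.

## 1. Introduction

### Setting

Let d ≥ 2, Ω = (0,1)^d, h = 1/(N+1) ≤ 1/2 and Ω_h = Ω ∩ hℤ^d. Lattice L² norms ‖·‖ carry the weight h^d, and boundary norms carry the weight h^{d−1}. Let D_k and D_k⁰ be the forward and centred difference quotients. Let A = ΣA_k = −Δ_h be the Dirichlet Laplacian, so that ⟨Av,v⟩ = ‖Dv‖². At a node inside a face with outer normal ν, put ∂_νv(x) = (v(x) − v(x−hν))/h. Write

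Π_Λ = 1_{(Λ,∞)}(√A),  Γ₊ = ∂Ω ∩ ⋃_k {x_k = 1}.

Let y^a and y^b be real solutions of

∂_t²y − Δ_h y + qy = F in (0,T)×Ω_h,

with q = q^a and q = q^b respectively. They have the same source F, the same Dirichlet data and the same initial data (y⁰,y¹). Throughout we assume

**(H)** ‖q^b‖_∞ ≤ m,  |y⁰| ≥ α₀ > 0,  ‖∂_t y^a‖_{L²(0,T;ℓ^∞)} ≤ K.

For a relatively open set Γ ⊂ ∂Ω, put

g = y⁰(q^a − q^b),  δ = δ_Γ = ‖∂_t∂_ν(y^a − y^b)‖_{L²((0,T)×Γ)}.

Since ‖q^a − q^b‖ ≤ ‖g‖/α₀, we state all estimates for g. Constants may depend on the geometry, on T, m, α₀, K and on other fixed parameters. They never depend on h or on the particular potentials and data.

### Previous results

The best results I know for this problem are those of Baudouin, Ervedoza and Osses [3], which extend the one-dimensional work [2]. They concern d = 2 and contain the unmeasured interior term

𝒫 = h‖D∂_t²(y^a − y^b)‖_{L²((0,T)×Ω)}.

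* **[3, Theorem 1.4].** If Γ ⊃ Γ₊ and T > √2, then ‖q^a − q^b‖ ≤ Cδ + C𝒫.
* **[3, Theorem 1.5].** Let Γ be a nonempty open part of {x₁ = 1}, let q^a = q^b near all of Γ₊, and let T be large. Assume also bounds on q^a − q^b in H¹₀, on y⁰ in H¹ and on y^a in W^{2,1}(0,T;L²). Then for each α > 0,

  ‖q^a − q^b‖ ≤ C h^{1/(1+α)} + C[log(2 + C/δ)]^{−1/(1+α)} + C𝒫.

The later work [4] keeps both a penalization and the restriction τh ≤ ε on the Carleman parameter.

For the continuous equation, logarithmic stability is due to Bellassoued [5], who assumes that the potential is known near the boundary. Laurent and Léautaud [13] obtained the optimal exponent in quantitative unique continuation for continuous waves. Discrete elliptic Carleman estimates and propagation of smallness are studied in [6, 8, 14]. These works do not treat the semi-discrete hyperbolic inverse problem.

### New results

**Theorem 1.** Let Γ ⊃ Γ₊, 0 < γ < 2 and T > √(d/(1 − γ²/4)). Then

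‖g‖ ≤ Cδ + C‖Π_{γ/h} g‖.

**Theorem 2.** Let Γ contain one open face, and let T > 0 be arbitrary. Then ‖g‖ ≤ e^{C/h}δ.

**Theorem 3.** Let 𝒪 be a connected, relatively open subset of [0,1]^d that meets Γ. Assume that

**(X)** no connected component of [0,1]^d ∖ 𝒪 meets two opposite faces.

There is T₀ such that for each T ≥ T₀ there are C, ε > 0 with the following property. If q^a = q^b on 𝒪 ∩ Ω_h, then

‖g‖ ≤ e^{CΛ}δ + C‖Π_Λ g‖  for 1 ≤ Λ ≤ ε/h.

**Corollary 4.** Let s > 0 and ‖A^{s/2}g‖ ≤ M. Put ℒ = log(2 + M/δ), with ℒ = ∞ if δ = 0.

* (a) In the setting of Theorem 1, ‖g‖ ≤ C min{δ + Mh^s, e^{C/h}δ}.
* (b) In the setting of Theorem 3, ‖g‖ ≤ CM(h + 1/ℒ)^s.
* (c) If in (b) Γ contains an open face, then ‖g‖ ≤ CMℒ^{−s}.

Theorem 1 implies the first estimate of [3] quoted above, for every T > √2 (see §4).

The hypotheses of [3, Theorem 1.5] give a bound on ‖A^{1/2}g‖, so Corollary 4(b) applies with s = 1. It gives the endpoint **α = 0** in both terms, and it does not need the W^{2,1} assumption. The geometric hypothesis is also weaker. For d = 2, (X) holds exactly when 𝒪 meets all four sides, because a left–right path meets every top–bottom continuum. For example, a thin neighbourhood of a diagonal suffices.

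The next two theorems show that these results are sharp.

**Theorem 5.** Fix T, s > 0 and an open cube V ⋐ Ω. Consider y^a ≡ 1, q^b = 0 and q^a = F = g, with g supported in V and ‖g‖ = 1.

* (a) For small h there is such a g with δ_{∂Ω} ≤ e^{−c/h} and ‖Π_{2/h}g‖ ≤ Ch.
* (b) If Γ ⊂ {x₁ = 1} and μ₀ ≤ μ ≤ c/h, there is such a g with δ_Γ ≤ e^{−cμ} and ‖A^{s/2}g‖ ≤ Cμ^s.

Thus Theorem 1 fails for γ = 2 and every T, and the exponential in Theorem 2 is necessary. These examples can be multiplied by any constant. Part (a) then gives the lower bound c·min{Mh^s, e^{c/h}δ} for the modulus in Corollary 4(a). Part (b) shows that Corollary 4(b) is optimal up to a constant for Me^{−c/h} ≤ δ ≤ cM, when V can be chosen outside 𝒪.

**Theorem 6.** Let Σ = {a ≤ x₁ ≤ b} with 0 < a < b < 1. There are real potentials q^a ≠ q^b in C^∞([0,1]^d) and real functions y^a, y^b in C^∞(ℝ×[0,1]^d) such that:

* y^a and y^b solve the continuous equations ∂_t²y − Δy + qy = F with the same source, Dirichlet data and initial data;
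* y⁰ ≥ 1/2;
* q^a = q^b and y^a = y^b outside Σ, for all times.

Moreover, if 𝒪 ∪ Γ is at positive distance from Σ, then the conclusion of Theorem 3 fails for every T.

So in the square, for connected 𝒪 ⊃ Γ, uniform stability holds if 𝒪 meets all four sides. It fails if the closure of 𝒪 misses a side.

**Limits.** I do not optimize T₀. I do not decide whether the h in Corollary 4(b) can be dropped when Γ contains no face. The examples in Theorems 5 and 6 use a nonzero known source F, as the setting of [3] allows.

**Methods.** We use the Bukhgeim–Klibanov method [7], in the form developed in [12, 4], and Robbiano's FBI transform [15]. Exact commutators for quadratic lattice weights, and the distinction between the near-continuum and purely discrete regimes, appear for other equations in [9, 10]. Filtering and time-frequency decompositions are familiar in discrete observability [16, 11]. Here a time filter replaces the penalization, and Theorem 2 comes from a hyperbolic Carleman estimate with τh *large*.

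## 2. Carleman calculus for quadratic weights

Put q = q^b and z = ∂_t(y^b − y^a), extended oddly in t. Then z is H² in t on (−T,T), and

z″ + (A+q)z = G,  z(0) = 0,  z′(0) = g,  |G(t,x)| ≤ k(t)|g(x)|,  ‖k‖_{L²} ≤ C.  (2.1)

The energy estimate and Duhamel's formula give, for |t| ≤ T,

‖z(t)‖ + ‖z′(t)‖ + ‖Dz(t)‖ ≤ C‖g‖,  ‖z′(t) − cos(t√A)g‖ ≤ C|t|^{1/2}‖g‖.  (2.2)

Let B be an open cube with integer vertices. In the Carleman estimates, A is the Dirichlet operator on B_h = B ∩ hℤ^d. Let v ∈ H²(ℝ;ℓ²(B_h)) be real, compactly supported in t, and extended by zero to the lattice. Norms of such functions include integration in t.

Let P = ι∂_t² + A with ι = ±1. Let Φ = Φ₀(t) + Ψ(x), where Φ₀ and Ψ are real polynomials of degree at most two. The symmetric part of P_Φ = e^Φ P e^{−Φ} is

S = ι(∂_t² + Φ₀′²) + S_x,  S_x v = h^{−2}(2d·v − Σ_e cosh(Ψ(x+e) − Ψ(x)) v(x+e)).  (2.3)

Here e runs over the vectors ±he_k. Put U_e v(x) = exp(Ψ(x) − Ψ(x+e)) v(x+e) on the whole lattice.

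**Lemma 7.** We have

‖P_Φv‖² ≥ ‖Sv‖² + 4Φ₀″(‖v_t‖² + ‖Φ₀′v‖²) + 𝒞 + ℬ,

where

𝒞 = (2h⁴)^{−1} Σ_{e,e′} (1 − exp(−2Ψ″(e,e′))) ⟨U_e v, U_{e′}v⟩,

ℬ = −h^{d−2} ∫ Σ_{x∈∂B_h} sinh(2Ψ(x) − 2Ψ(x−hν)) |∂_νv|² dt.

If ι = 1, Φ₀ = −τβt² and v(0) = 0, then also

τ^{1/2}‖v_t(0)‖² ≤ ‖Sv‖² + τ‖v_t‖².  (2.4)

*Proof.* Dropping the square of the antisymmetric part gives

‖P_Φv‖² ≥ ‖Sv‖² + ½(‖P_Φv‖² − ‖P_Φ^*v‖²).

The time part of P_Φ commutes with the space part and with its adjoint. So the last term splits into a time contribution and a space contribution. The time contribution is

−2⟨v″ + Φ₀′²v, 2Φ₀′v′ + Φ₀″v⟩ = 4Φ₀″(‖v′‖² + ‖Φ₀′v‖²).

On the whole lattice, the space part is Ã = h^{−2}(2d − ΣU_e). Since Ψ is quadratic,

U_e U_{e′}^* = exp(−2Ψ″(e,e′)) U_{e′}^* U_e.

Hence ½(‖Ãv‖² − ‖Ã^*v‖²) = 𝒞.

To restrict the norms to B_h, we subtract the boundary nodes. At such a node, Ãv = h^{−1}e^θ∂_νv and Ã^*v = h^{−1}e^{−θ}∂_νv, with θ = Ψ(x) − Ψ(x−hν). This gives ℬ.

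For (2.4), note that S_x is symmetric and independent of t. Therefore

∫_{−∞}^0 ⟨Sv,v_t⟩ dt = ½‖v_t(0)‖² − 4τ²β² ∫_{−∞}^0 t‖v(t)‖² dt ≥ ½‖v_t(0)‖².

Now apply Cauchy–Schwarz. ∎

Next let Φ = τφ, where φ = φ₀(t) + ψ(x) is fixed. Subscripts on ψ denote derivatives. Put

ℰ = ‖v_t‖² + ‖Dv‖² + τ²‖v‖²,

Q = φ₀″(‖v_t‖² + τ²‖φ₀′v‖²) + Σ_{k,l} ψ_{kl}(⟨D_k⁰v, D_l⁰v⟩ + τ²⟨ψ_k v, ψ_l v⟩),

Q_S = −ι(‖v_t‖² − τ²‖φ₀′v‖²) + ‖Dv‖² − τ²‖ |∇ψ| v‖².

**Lemma 8.** For fixed μ ∈ ℝ and 1 ≤ τ ≤ 1/h,

‖P_Φv‖² ≥ ½‖Sv‖² + 4τ(Q + μQ_S) + ℬ − C(1 + τ²h)ℰ.

*Proof.* We have Ψ″(e,e′) = O(τh²) and ‖U_e v‖ ≤ C‖v‖. Expanding the exponential in 𝒞 gives

𝒞 = 4τ Σψ_{kl}⟨Y_k,Y_l⟩ + O(τ²‖v‖²),  where Y_k = (U_{he_k} − U_{−he_k})v/(2h).

By Taylor's formula, ‖Y_k − D_k⁰v + τψ_k v‖ ≤ Cτh ℰ^{1/2}. Since D_k⁰ is antisymmetric and [D_k⁰,ψ_l] is bounded, ⟨D_k⁰v, ψ_l v⟩ = O(‖v‖²). So the two middle terms in Lemma 7 sum to 4τQ + O((1+τ²h)ℰ).

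Expanding (2.3) in the same way gives ⟨Sv,v⟩ = Q_S + O(τhℰ). Finally, 4τμ⟨Sv,v⟩ ≤ ½‖Sv‖² + Cℰ. ∎

## 3. Large τh: proof of Theorem 2

We may assume that the observed face is {x₁ = 1}. Take B = Ω, ι = 1 and

Ψ = τ(x₁+1)²,  Φ₀ = −τβt²,  β = 16/T²,  τ = κ/h,

where κ is a large constant. Let v be supported in |t| ≤ T. Put ϑ = 2τh² and σ = h^{−1}sinh(hΨ′) = h^{−1}sinh(2κ(x₁+1)).

Only the vectors ±he₁ contribute to 𝒞. With v_± = v(· ± he₁), we have

‖U_{±he₁}v‖² = e^ϑ⟨e^{∓2hΨ′}v, v⟩,  ⟨U_{he₁}v, U_{−he₁}v⟩ = e^{−ϑ}⟨v₊,v₋⟩.

Since ⟨v₊,v₋⟩ ≤ ‖v‖², it follows that

𝒞 = 2h^{−4} sinh ϑ · (⟨cosh(2hΨ′)v,v⟩ − ⟨v₊,v₋⟩) ≥ 8τ‖σv‖².

By (2.3),

⟨S_x v,v⟩ ≤ h^{−2}⟨(4d + 2cosh(hΨ′)cosh(κh))v, v⟩.

We have hΨ′ ≥ 2κ and κh ≤ κ/2. Hence

⟨S_x v,v⟩ ≤ ε_κ‖σv‖²  and  τ²‖v‖² ≤ ε_κ‖σv‖²,

where ε_κ → 0 as κ → ∞, uniformly in h. The identity ‖v_t‖² = ‖Φ₀′v‖² + ⟨S_x v,v⟩ − ⟨Sv,v⟩ now gives

(8β+1)τ(‖v_t‖² + ‖Φ₀′v‖²) ≤ ½‖Sv‖² + Cε_κτ‖σv‖².

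The contribution to ℬ of every face other than {x₁ = 1} is nonnegative. For large κ, Lemma 7 therefore yields

½‖Sv‖² + τ‖v_t‖² + τ³‖v‖² ≤ ‖P_Φv‖² + h^{−1}e^{8κ}‖∂_νv‖²_{x₁=1}.

At the cost of a constant factor, we may replace P by P + q.

Take v = e^Φηz, where η ∈ C_c^∞(−T,T) equals 1 on [−T/2,T/2]. We have Φ ≤ Ψ everywhere, and Φ ≤ 0 on supp η′. So (2.1), (2.2) and (2.4) give

τ^{1/2}‖e^Ψg‖² ≤ C‖e^Ψg‖² + e^{Cκ/h}δ²,

with C independent of κ. Since τ ≥ 2κ, a large fixed κ absorbs the first term on the right. ∎

## 4. The time filter and Theorem 1

We treat two situations together.

* **(I)** B = Ω, χ = 1 and ℓ = 1.
* **(II)** B = (−1,2)^d, ℓ = 3, and χ ∈ C_c^∞(B) equals 1 on Ω. The set E is a compact neighbourhood of supp ∇χ.

In (II), we extend functions on Ω_h to the lattice by odd reflection in the hyperplanes x_k ∈ ℤ, and we extend q evenly. The equations then hold on the whole lattice.

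For Y ⊂ ℝ^{1+d}, let ‖W‖²_{*,Y} be the space-time integral over Y of

|W|² + h^{−2}Σ_e |W(t,x+e) − W(t,x)|².

Let ‖W‖²_{1,Y} be the same quantity with |∂_tW|² added.

Fix γ₁ ∈ (0,2) and an even function ρ ∈ C_c^∞(−1,1) with 0 ≤ ρ ≤ 1 and ρ(0) = 1. Suppose that

T > T₁ > ℓ√(d/(1 − γ₁²/4)).

Let η ∈ C_c^∞(−T,T) be even and equal to 1 near [−T₁,T₁]. With D_t = −i∂_t, put

ζ = ηz,  Z = ρ(D_t/Λ)ζ = r_Λ ∗ ζ.

Here r_Λ(t) = Λr(Λt), and r is an even Schwartz function. Define Obs = δ_{Γ₊} in case (I), and Obs = ‖Z‖_{*,(−T₁,T₁)×E} in case (II).

**Proposition 9.** There are C and Λ₀ such that, for Λ₀ ≤ Λ ≤ γ₁/h,

‖g‖ ≤ C‖(1 − ρ(√A/Λ))g‖ + C·Obs.

*Proof.* **Step 1: the filtered solution.** The function Z is odd, so Z(0) = 0. The functions Z, Z′ and DZ are O(‖g‖) in L²(ℝ;ℓ²). With P = ∂_t² + A,

(P+q)Z = r_Λ ∗ (ηG) + r_Λ ∗ (2η′z′ + η″z).  (4.1)

The first term is bounded pointwise by k_Λ(t)|g(x)|, with ‖k_Λ‖_{L²} ≤ C. For |t| ≤ T₁, the second term has norm O(Λ^{−1}‖g‖), because supp η′ is disjoint from [−T₁,T₁].

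By (2.2), ‖ζ′(t) − cos(t√A)g‖ ≤ C|t|^{1/2}‖g‖ for all real t. Integrating against r_Λ gives

‖Z′(0) − ρ(√A/Λ)g‖ ≤ CΛ^{−1/2}‖g‖.  (4.2)

**Step 2: the weight.** Choose 0 < β < b < 1 − γ₁²/4, a > 0 and T₂ < T₁ such that βT₂² ≥ d(ℓ+a)². Let x_* be the lowest vertex of B minus (a,…,a). Put

ψ = |x − x_*|²,  φ = ψ − βt².

On B we have ψ ≥ a², and φ ≤ 0 for |t| ≥ T₂. Choose η₁ ∈ C_c^∞(−T₁,T₁) equal to 1 on [−T₂,T₂], and set

w = η₁χZ,  v = e^{τφ}w.

Below, C is independent of τ, while C_τ may depend on it. Neither depends on Λ. Direct substitution gives

½(Q − 2bQ_S) = ‖D⁰v‖² − b‖Dv‖² + (b−β)‖v_t‖² + 4τ²⟨((1+b)ψ − (β+b)β²t²)v, v⟩.  (4.3)

Where φ ≥ 0, the last coefficient is at least (1+b)(1−β)a². Where φ < 0, we have |v| ≤ |w|. So the last term is at least cτ²‖v‖² − Cτ²‖g‖².

On the whole lattice, −(D_k⁰)² = A_k − h²A_k²/4. Also Σ‖A_k v‖² ≤ ‖Av‖² for the Dirichlet operators. Separating the boundary nodes gives

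‖D⁰v‖² ≥ ‖Dv‖² − (h²/4)‖Av‖² − (h/4)‖∂_νv‖².  (4.4)

**Step 3: using the filter.** We claim that

h²‖Av‖² ≤ γ₁²‖Dv‖² + C_τ h‖g‖².  (4.5)

Write v = a₀(t)Y, where a₀ = η₁e^{−τβt²} and Y = e^{τψ}χZ. The time spectrum of Y lies in [−Λ,Λ]. Hence ∂_tY = iω(D_t)Y, where ω(ξ) = max(−Λ, min(ξ,Λ)).

Since ω is 1-Lipschitz, the commutator [a₀, ω(D_t)] has norm at most C∫|ξ||â₀(ξ)|dξ. Thus

‖Dv_t‖ ≤ Λ‖Dv‖ + C_τ‖g‖.

Step 1 also gives ‖Pv‖ + ‖Dv‖ + h‖Av‖ ≤ C_τ‖g‖. Now (4.5) follows from hΛ ≤ γ₁ and the identity ‖Av‖² = ⟨Av,Pv⟩ + ‖Dv_t‖².

**Step 4: conclusion.** Apply Lemma 8 with μ = −2b, and insert (4.3)–(4.5). The boundary terms are ℬ − 2τh‖∂_νv‖².

In case (II) they vanish for small h. In case (I), ℬ contributes at least 4τa‖∂_νv‖² on the faces {x_k = 0}, so for small h only Γ₊ remains. On Γ₊, Plancherel's theorem gives ‖∂_νZ‖ ≤ Cδ_{Γ₊}.

For large τ, and h small depending on τ, we obtain

‖Sv‖² + τℰ ≤ C‖e^{τφ}(P+q)w‖² + Cτ³‖g‖² + C_τ(h‖g‖² + Obs²).

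The commutator of P with η₁ is supported where φ ≤ 0. The commutator with χ is controlled by Obs. Also v_t(0) = e^{τψ}χZ′(0). Hence (2.4), (4.1) and (4.2) give

τ^{1/2}‖e^{τψ}χg‖² ≤ C‖e^{τψ}χg‖² + Cτ³‖g‖² + C_τ((h + Λ^{−1})‖g‖² + ‖(1−ρ(√A/Λ))g‖² + Obs²).

We have ‖e^{τψ}χg‖ ≥ e^{τa²}‖g‖. Fix τ large enough to absorb the first two terms on the right. Then take Λ₀ large. This also makes h ≤ γ₁/Λ₀ small, and absorbs the third term. ∎

**Proof of Theorem 1.** Choose γ₁ ∈ (γ,2) with T > √(d/(1−γ₁²/4)), and choose ρ = 1 on [−γ/γ₁, γ/γ₁]. For small h, apply case (I) with Λ = γ₁/h. For the remaining h, apply Theorem 2. ∎

*Comparison with [3].* For fixed t₀ > 0 and small h, (2.2) gives

‖Π_{γ/h}g‖ ≤ Ct₀^{−1/2} h‖Dz′‖_{L²((0,t₀)×Ω)} + Ct₀^{1/2}‖g‖.

Taking γ and then t₀ small, we see that Theorem 1 implies ‖g‖ ≤ Cδ + C𝒫 for every T > √d.

## 5. Observation on an arbitrary open set

Let π: ℝ^d → [0,1]^d be the folding map, π(x)_k = dist(x_k, 2ℤ). Put Õ = π^{−1}(𝒪), which is open. Functions on Ω_h are extended by odd reflection.

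For W ∈ H²(−L,L;ℓ²(Ω_h)), define

N_L(W) = ‖W‖_{1,(−L,L)×[0,1]^d},

d_L(W) = ‖∂_νW‖_{(−L,L)×Γ} + ‖(−∂_s² + A + q)W‖_{(−L,L)×𝒪}.

**Lemma 10.** For each compact set E ⊂ Õ there are L, C₀, ε₀, depending only on E, 𝒪, Γ and m, such that

‖W‖_{1,(−1,1)×E} ≤ C₀e^{C₀λ}d_L(W) + C₀e^{−λ}N_L(W)  for 1 ≤ λ ≤ ε₀/h.

*Proof.* We may assume that W is real. Call a set E *good* if such an estimate holds for it. Finite unions of good sets are good. By translating in s and increasing L, we see that replacing (−1,1) by any other bounded open interval gives the same notion. Let 𝒢 be the open set of points of Õ that have a good neighbourhood. It suffices to show that 𝒢 = Õ.

**A local estimate.** Fix x₀ ∈ Õ, a unit vector n ∈ ℝ^d and ϱ > 0. Put

X = (s, x−x₀),  p = n·(x−x₀),  φ = −p + (170p² − 2|X|²)/ϱ.

Choose r ≤ min(1, ϱ/1000) so that the closed ball of radius r about x₀ lies in Õ. On |X| ≤ r we have |n·∇_xφ| ≥ 1/2 and |∇φ| ≤ 2. So for ι = −1 and v supported there,

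ϱQ ≥ 85τ²‖v‖² − 16ℰ,  Q_S ≥ ℰ − 5τ²‖v‖².

Thus ϱQ + 17Q_S ≥ ℰ. Lemma 8 now gives, for τ ≥ τ₀, τh small and v = e^{τφ}w,

τℰ ≤ C‖e^{τφ}(−∂_s² + A + q)w‖² + Cτ‖e^{τφ}∂_νw‖².  (5.1)

Apply this to W times a cutoff that equals 1 on |X| ≤ r/2 and vanishes for |X| ≥ 3r/4. For small h, the commutator is supported in the shell r/4 ≤ |X| ≤ r.

Let 𝒟 be the open ball with centre x₀ − ϱn and radius ϱ. If x ∉ 𝒟, then p ≥ −|X|²/(2ϱ), and hence φ ≤ −|X|²/ϱ. Put c = r²/(64ϱ). The part of the shell where φ ≥ −2c therefore projects into a compact set E′ ⊂ 𝒟. On a small neighbourhood Y of X = 0 we have φ ≥ −c. So (5.1) gives, for L ≥ 1,

‖W‖_{1,Y} ≤ Ce^{Cτ}(d_L(W) + ‖W‖_{1,(−1,1)×E′}) + Ce^{−cτ}N_L(W).  (5.2)

We use this in two ways.

**Starting at the boundary.** Take x₀ ∈ Γ ∩ 𝒪 inside a face, let n be the inner normal, and take B = Ω. For small r, the boundary term in (5.1) lives on Γ. The ball 𝒟 lies outside [0,1]^d, so the E′ term in (5.2) is absent. Odd reflection gives the estimate on the other half of Y. Taking τ = τ₀ + λ/c shows that x₀ ∈ 𝒢.

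**Propagation.** Suppose that a component of Õ meets 𝒢 but is not contained in it. Then there is an open ball 𝒟 ⊂ 𝒢 whose boundary contains a point x₀ ∈ Õ ∖ 𝒢.

Apply (5.2) at x₀, with B so large that there is no boundary term, and with τ = τ₀ + λ/c. The compact set E′ ⊂ 𝒢 is good. Using its estimate with parameter (1 + C/c)λ shows that x₀ ∈ 𝒢, a contradiction.

Since 𝒪 is connected, 𝒪 ⊂ 𝒢. By reflection, 𝒢 = Õ. ∎

**Proof of Theorem 3.**

**Step 1: the cutoff.** Let 𝒦 = [−1,2]^d ∖ Õ. No connected subset of 𝒦 meets both [0,1]^d and the boundary of [−1,2]^d. Indeed, its image under π would join two opposite faces, contrary to (X).

We use the standard cut-wire theorem: if no connected subset of a compact metric space meets both of two closed sets, then the space splits into two disjoint compact sets containing them. Thus 𝒦 = 𝒦₀ ⊔ 𝒦₁, where 𝒦₀ avoids the outer boundary and 𝒦₁ avoids [0,1]^d.

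Choose χ ∈ C_c^∞((−1,2)^d) equal to 1 near 𝒦₀ ∪ [0,1]^d and to 0 near 𝒦₁. Then supp ∇χ has a compact neighbourhood E ⊂ Õ. Let L and C₀ be given by Lemma 10. They do not depend on T.

We use case (II) of Proposition 9 with γ₁ = 1, T₁ = 4√d, ρ = 1 on [−½,½] and η = 1 on [−T+1, T−1].

**Step 2: the FBI transform.** For |t| ≤ T₁, put

W_t(s) = (Λ/2π)^{1/2} ∫ e^{−Λ(t+is−t′)²/2} ζ(t′) dt′.

This transform turns ∂_t² into −∂_s². Since G = 0 on 𝒪, (2.1) and (2.2) give

N_L(W_t) ≤ Ce^{ΛL²/2}‖g‖,

d_L(W_t) ≤ CΛ^{1/2}e^{ΛL²/2}(δ + e^{−Λ(T−1−T₁)²/2}‖g‖).

Choose T₀ > T₁ + 1 such that

(T₀ − 1 − T₁)²/2 ≥ C₀(1 + L²/2) + L²/2 + 2.

Lemma 10 with λ = (1 + L²/2)Λ then yields, for T ≥ T₀ and Λh small,

‖W_t‖_{1,(−1,1)×E} ≤ e^{CΛ}δ + Ce^{−Λ}‖g‖.  (5.3)

**Step 3: returning to Z.** Put ζ_t(t′) = e^{−Λ(t−t′)²/2}ζ(t′), and let ℱ be the Fourier transform in t′. At each lattice point,

|W_t(s)| = (Λ/2π)^{1/2} e^{Λs²/2} |ℱζ_t(−Λs)|.

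Define Z̃(t) = (ρ(D_{t′}/Λ)ζ_t)(t). Fourier inversion gives

|Z̃(t)| ≤ CΛ^{1/2} ∫_{−1}^1 |W_t(s)| ds.

The same bound holds for spatial differences.

The difference Z − Z̃ is the convolution of ζ with r_Λ(t)(1 − e^{−Λt²/2}). This kernel has L¹ norm O(1/Λ). With (5.3) and (2.2), we obtain

Obs ≤ e^{CΛ}δ + CΛ^{−1}‖g‖.

For Λ larger than a fixed Λ₁, the last term is absorbed in Proposition 9. Hence

‖g‖ ≤ e^{CΛ}δ + C‖Π_{Λ/2}g‖.

Replacing Λ by max(2Λ, Λ₁) proves the theorem, with ε small enough. ∎

**Proof of Corollary 4.** We have ‖Π_Λg‖ ≤ MΛ^{−s}. So (a) follows from Theorems 1 and 2.

Since A ≥ 1, we have ‖g‖ ≤ M. We may therefore assume that ℒ is large, and in (b) that h is small. Then e^{ℒ/2}δ ≤ 3Me^{−ℒ/2}. Theorem 3 with Λ = min(ε/h, ℒ/(2C)) gives (b).

For (c), let C be the constant of Theorem 2. If h ≤ 2C/ℒ, use (b). Otherwise Theorem 2 gives ‖g‖ ≤ e^{ℒ/2}δ ≤ 3Me^{−ℒ/2}. ∎

## 6. Proof of Theorem 5

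In these examples, z(t) = ∫₀^t cos(t′√A)g dt′.

**A Taylor estimate.** Suppose that A = H + J, where H and J are commuting self-adjoint operators. Suppose that g lies in the spectral subspace H ≥ μ², and let n be an integer with 1 ≤ n ≤ μ.

For ω ≥ μ and complex |ξ| ≤ nμ, we have |√(ω²+ξ) − ω| ≤ n. So for |t| ≤ T, the Taylor coefficients of ξ ↦ cos(t√(ω²+ξ)) satisfy

|c_j(t,ω²)| ≤ e^{Tn}(nμ)^{−j}.

For real ξ ≥ −ω², it follows that

|cos(t√(ω²+ξ)) − Σ_{j<n} c_jξ^j| ≤ 3(2e^T|ξ|/(nμ))^n.

To see this, sum the tail if |ξ| ≤ nμ/2. Otherwise bound the cosine and the polynomial separately.

We also have ‖∂_νv‖_{∂Ω} ≤ C‖Av‖. Indeed, the differences of v sum to zero along each lattice line, so each is at most hΣ|A_k v| on that line.

Suppose now that the functions c_j(t,H)J^j g, j < n, vanish near Γ. The spectral theorem then gives

δ_Γ ≤ C(2e^T/(nμ))^n ‖J^n Ag‖.  (6.1)

**Cutoffs.** We use Ehrenpreis cutoffs χ_n. They are supported in V, equal to 1 on a fixed cube, and satisfy

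‖∂^αχ_n‖_∞ ≤ min(C_α, (Cn)^{|α|})  for |α| ≤ 2n+2.

To construct them, convolve a fixed smooth cutoff 2n+2 times with the normalized indicator of a cube of side c/n. Difference quotients are averages of derivatives, so they obey the same bounds.

**(a)** Fix a small ε > 0. Put

θ = π − ε,  μ = (2/h)sin(θ/2),  n = ⌊ε/h⌋,  g = cos(θx₁/h)χ_n.

Then ‖g‖ ≥ c for small h. Take H = μ² and J = A − μ². For j ≤ n, J^j g is supported within distance ε of V.

After conjugation by e^{iθx₁/h}, the operator J becomes

(cos θ)A₁ − 2i h^{−1}(sin θ)D₁⁰ + Σ_{k≥2}A_k.

Since h^{−1}sin θ ≤ 2n, we get ‖J^n g‖ ≤ (C₁n)^{2n}, with C₁ independent of ε. Also n/μ ≤ ε. So (6.1) gives

δ_{∂Ω} ≤ Ch^{−2}(2e^T C₁²ε)^n ≤ e^{−c/h},

provided ε, and then h, are small.

The bounds C_α on low derivatives give ‖Jg‖ ≤ C/h. Hence

‖Π_{2/h}g‖ ≤ ‖Jg‖/(4h^{−2} − μ²) ≤ Ch.

Normalizing g proves (a).

**(b)** Put k = ⌈μ/2⌉. In the x₂-interval of V, place k+1 disjoint translates of a fixed bump rescaled to width c/k. Some nonzero combination of them is orthogonal, on the lattice, to the first k Dirichlet modes.

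Multiply this combination by fixed bumps in x₃,…,x_d, and normalize it. This gives a function f(x₂,…,x_d) in the spectral subspace H ≥ μ² of H = A − A₁. When μh is small, the bumps are resolved by the mesh, so ‖H^j f‖ ≤ C_jμ^{2j} for each fixed j.

Take g = χ_n(x₁)f, with a one-dimensional cutoff, n = ⌊εμ⌋ and J = A₁. Then

‖g‖ ≥ c,  ‖A^{s/2}g‖ ≤ Cμ^s,  ‖J^nAg‖ ≤ Cμ²(C₁n)^{2n}.

The operator H does not act in x₁, and J^j enlarges the x₁-support by at most nh. So (6.1) applies and gives

δ_Γ ≤ Cμ²(2e^T C₁²ε)^n ≤ e^{−cμ},

for small ε and large μ. Normalizing g proves (b). ∎

## 7. Proof of Theorem 6

We glue waves that travel parallel to the slab, in the spirit of the non-uniqueness constructions of Alinhac and Baouendi [1]. A correction at the nodal set makes the source divisible by a real, time-independent function. Notation in this section is local.

Write (x,y) = (x₁,x₂) and □ = ∂_t² − ∂_x² − ∂_y². We construct smooth real functions u, R and f ≢ 0 such that

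□u = f(x,y)R(t,x,y),  u = u_t = 0 at t = 0,  R ≥ 1/2 at t = 0.  (7.1)

Both u and f will vanish for x ∉ [a,b] and for y ∈ {0,1}.

**Step 1: the function f.** Put r = min(x−a, b−x), λ_k = 2^kπ and ε_k = e^{−k²}, for k ≥ k₀ with k₀ large. Let ϑ be smooth and nondecreasing, with ϑ = 0 on (−∞,0], ϑ = 1 on [1,∞), and ϑ(σ) = σ on [1/5,4/5].

On J_k = {1/(k+1) ≤ r ≤ 1/k}, use the coordinate σ = 3k(k+1)(1/k − r) ∈ [0,3]. Set

a_k = (ε_k − 4ε_{k+1})(1 − ϑ(σ)) + 4ε_{k+1}(1 − ϑ(σ−2)),

a_{k+1} = ε_{k+1}ϑ(σ−1),

and let all other a_j vanish on J_k. For r ≥ 1/k₀, set a_{k₀} = ε_{k₀} and let the others vanish. For r ≤ 0, let all of them vanish.

The functions a_k are smooth, and |a_k^{(j)}| ≤ C_jε_k k^{2j}. Hence

f = Σ_k a_k(x) sin(λ_k y)

is smooth and nonzero.

For α, β ≥ 0 not both zero, the function α sin θ + β sin 2θ has a multiple zero only if α = 2β. On J_k, outside 9/4 < σ < 11/4, we have either a_k ≥ 3a_{k+1} or a_k ≤ a_{k+1}. Also a_k + a_{k+1} ≥ ε_{k+1}. By homogeneity and compactness,

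f² + |∇f|² ≥ cε_{k+1}²  on J_k ∖ {9/4 < σ < 11/4}.  (7.2)

On the larger interval 11/5 < σ < 14/5, both a_k and a_{k+1} are affine in x.

**Step 2: an approximate solution.** The function Q(t,ω) = (1 − cos(t√ω))/ω satisfies Q_tt + ωQ = 1. For integers n_k to be chosen, put

u_k = Σ_{j=0}^{n_k} (1/j!) ∂_ω^jQ(t,λ_k²)(−∂_x²)^j a_k,

E_k = (1/n_k!) ∂_ω^{n_k}Q(t,λ_k²)(−∂_x²)^{n_k+1}a_k.

For j ≥ 1 we have (∂_t² + ω)∂_ω^jQ = −j∂_ω^{j−1}Q. So the sum telescopes:

(∂_t² + λ_k² − ∂_x²)u_k = a_k + E_k.

For bounded t, we have |∂_t^i∂_ω^jQ(t,λ²)| ≤ C_{ij}λ^{i−j−2}. Every fixed power of k is o(λ_k). We can therefore let n_k → ∞ so slowly, independently of k₀, that

|∂^αu_k| ≤ 2ε_kλ_k^{|α|},  |∂^αE_k| ≤ ε_kλ_k^{|α|−n_k}  whenever |α|, |t| ≤ n_k.  (7.3)

Then u⁰ = Σu_k sin(λ_k y) and E = ΣE_k sin(λ_k y) are smooth. They are O(t²) at t = 0, and

□u⁰ = f + E.

Moreover, E vanishes for r ≥ 1/k₀ and on each interval 11/5 < σ < 14/5.

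**Step 3: an exact solution.** Put

H = E / (2(f² + |∇f|²)),

with H = 0 for r ≤ 0 and on the intervals just mentioned. By (7.2), H is smooth for r > 0. Define

u = u⁰ + f²H,  R = 1 + 2fH + f□H − 4∇f·∇H − 2HΔf.

The product rule gives

□(f²H) = f²□H − 4f∇f·∇H − 2fHΔf − 2H|∇f|².

Since E = 2H(f² + |∇f|²), we obtain □u = fR.

It remains to check smoothness at r = 0. We have ε_k/ε_{k+1} ≤ λ_k³. So each derivative of f/ε_k on J_k is bounded by a fixed power of λ_k. The same holds for ε_k²/(f² + |∇f|²) on the set in (7.2).

By (7.3), every derivative of ε_kH on J_k is therefore O(λ_k^{−n}) for every n, locally uniformly in t. The same holds for f²H, and for R − 1, which is bilinear in (f,H). Hence f²H and R − 1 extend smoothly by zero to r ≤ 0. For large k₀ we also have R(0,·) ≥ 1/2. Finally H = O(t²), so (7.1) holds.

**Step 4: the potentials.** Let Θ = ∏_{k≥3} sin(πx_k), with Θ = 1 if d = 2. Set

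q^b = −(d−2)π²,  q^a = q^b + fΘ,  y^a = R,  y^b = R + uΘ.

By (7.1),

(∂_t² − Δ + q^b)y^b = (∂_t² − Δ + q^a)y^a =: F.

The initial and Dirichlet data agree. The potentials and the solutions agree outside Σ.

**Step 5: the discrete consequence.** Sample q^a and q^b on the lattice. Choose the discrete data so that the first discrete solution is the sample of y^a. Then (H) holds uniformly in h.

The difference of the two discrete solutions satisfies the same equation as the sample of uΘ, up to a truncation error. This error and its time derivative are O(h²). The energy estimate then gives δ_Γ = O(h^{3/2}), because uΘ vanishes near Γ.

Meanwhile ‖A^{1/2}g‖ stays bounded and ‖g‖ tends to a positive limit. Letting h → 0 and then Λ → ∞ contradicts the conclusion of Theorem 3. ∎

## References

1. S. Alinhac, M. S. Baouendi, *A non uniqueness result for operators of principal type*, Math. Z. 220 (1995).
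2. L. Baudouin, S. Ervedoza, *Convergence of an inverse problem for a 1-D discrete wave equation*, SIAM J. Control Optim. 51 (2013).
3. L. Baudouin, S. Ervedoza, A. Osses, *Stability of an inverse problem for the discrete wave equation and convergence results*, J. Math. Pures Appl. 103 (2015); arXiv:1310.5092.
4. L. Baudouin, M. de Buhan, S. Ervedoza, *Convergent algorithm based on Carleman estimates for the recovery of a potential in the wave equation*, arXiv:1610.07400.
5. M. Bellassoued, *Global logarithmic stability in inverse hyperbolic problem by arbitrary boundary observation*, Inverse Problems 20 (2004).
6. F. Boyer, F. Hubert, J. Le Rousseau, *Discrete Carleman estimates for elliptic operators in arbitrary dimension and applications*, SIAM J. Control Optim. 48 (2010).
7. A. L. Bukhgeim, M. V. Klibanov, *Uniqueness in the large of a class of multidimensional inverse problems*, Dokl. Akad. Nauk SSSR 260 (1981).
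8. A. Fernández-Bertolin, L. Roncal, A. Rüland, D. Stan, *Discrete Carleman estimates and three balls inequalities*, arXiv:2003.00491.
9. A. Fernández-Bertolin, L. Roncal, D. Stan, *Landis-type results for discrete equations*, arXiv:2401.09066.
10. A. Fernández-Bertolin, L. Vega, *Uniqueness properties for discrete equations and Carleman estimates*, arXiv:1509.08545.
11. L. I. Ignat, E. Zuazua, *Convergence of a two-grid algorithm for the control of the wave equation*, J. Eur. Math. Soc. 11 (2009).
12. O. Yu. Imanuvilov, M. Yamamoto, *Global uniqueness and stability in determining coefficients of wave equations*, Comm. PDE 26 (2001).
13. C. Laurent, M. Léautaud, *Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves*, arXiv:1506.04254.
14. Q. Lü, Y. Wang, *A transfer principle for elliptic Carleman estimates: application to discrete Calderón stability*, arXiv:2610.39750.
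15. L. Robbiano, *Fonction de coût et contrôle des solutions des équations hyperboliques*, Asymptotic Anal. 10 (1995).
16. E. Zuazua, *Propagation, observation, and control of waves approximated by finite difference methods*, SIAM Rev. 47 (2005).
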